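\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\half}{\tfrac12}
\newcommand{\intt}{\int_{-\infty}^{\infty}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\lec}{\preccurlyeq}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{The error term in a mean value of a triple product of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buttcane and Khan evaluated a spectral mean of $L(\frac12,u_j)L(\frac12,u_j\times\chi)L(\frac12,u_j\times f)$, where $f$ is a Maass form of large spectral parameter $T$, with an unspecified power saving. We show that the error term is $O(T^{-1/3+\epsilon})$ for every $f$. For almost all $f$ we find its sign and its size: it equals $-T^{-1}(\log T)^{3+o(1)}$.
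\end{abstract}

\maketitle

\section{Introduction}

The mean value studied here comes from arithmetic quantum chaos. The random wave model predicts that a Hecke--Maass cusp form of large eigenvalue has a Gaussian fourth moment. For a dihedral form, Parseval's identity and the Watson--Ichino formula express this moment as a spectral average of a product of three central $L$-values, and Luo \cite{luo} used this to prove an essentially sharp upper bound. Buttcane and Khan \cite{bk} then isolated the following model of the average.

Fix a prime $d\equiv1\bmod4$ and let $\chi$ be the quadratic character modulo $d$. Let $\{u_j\}$ be an orthonormal Hecke--Maass basis of the cusp forms for $\mathrm{SL}_2(\mathbb Z)$, with eigenvalues $\frac14+t_j^2$, and put $\omega_j=L(1,\mathrm{sym}^2u_j)^{-1}$. Let $f$ be an even member of the basis with large eigenvalue $\frac14+T^2$. Write
\[
\cS(W)=\sum_{j\ge1}\omega_jW(t_j)L(\half,u_j)L(\half,u_j\times\chi)L(\half,u_j\times f)
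\]
and
\[
\cL(s)=\frac{L(1,\chi)L(1+s,f)L(1+s,f\times\chi)}{L(2+2s,\chi)}.
\]
With $\gamma$ denoting Euler's constant and $\mathrm{Ei}$ the exponential integral, define $E(f)$ by
\begin{equation}\label{defE}
\frac{\cS(e^{-t^2/T^2})}{T^2}=\frac{\cL(0)}{\pi^2}\Big(2\log\frac T{2\pi}+2\gamma-\frac{\mathrm{Ei}(1)}e\Big)+\frac{\cL'(0)}{\pi^2}+E(f).
\end{equation}
The main theorem of \cite{bk} is that $E(f)\ll T^{-\delta}$ for some $\delta>0$. (The constant printed in the arXiv version of \cite{bk} lacks the term $2\gamma\cL(0)/\pi^2$, which arises from the Laurent expansion of $\zeta(1+2s)$.) The exponent is inherited from the subconvexity theorem of Michel and Venkatesh \cite{mv} and is not computed. Related mean values were later evaluated by Djankovi\'c and Khan \cite{dk} and by Humphries and Khan \cite{hk}, who settled the dihedral fourth moment. Their savings are also unspecified, and we know of no numerical exponent for \eqref{defE} in the literature.

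\begin{theorem}\label{main}
For every even $f$ and every $\epsilon>0$ we have $E(f)\ll_{d,\epsilon}T^{-1/3+\epsilon}$.
\end{theorem}

For almost all $f$ we determine the true size of the error term. Recall that there are $\asymp X^2$ even forms with $X\le T\le2X$.

\begin{theorem}\label{typical}
Fix $\epsilon>0$. As $X\to\infty$, all but $o(X^2)$ of the even forms $f$ with $X\le T\le2X$ satisfy
\[
\frac{(\log T)^{3-\epsilon}}T\le-E(f)\le\frac{(\log T)^{3+\epsilon}}T.
\]
Moreover $\sum E(f)^2\ll_{d,\epsilon}X^\epsilon$, where the sum is over all even $f$ with $X\le T\le 2X$.
\end{theorem}

Thus $E(f)\ll T^{-1}$ is false, and the best exponent valid for all $f$ lies in $[\frac13,1]$. We expect $E(f)\ll T^{-1+\epsilon}$ for every $f$, but we have not been able to prove this. The last step of \cite{bk} suggests why: it displays $TE(f)$, roughly, as a combination of values $L(\frac12,f\times g)$ with $g$ of small conductor. From this point of view the exponent $1$ corresponds to the Lindel\"of hypothesis, and $\frac13$ to the Weyl bound.

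Theorem \ref{main} holds for a wider class of weights. Put $\langle t\rangle=1+\min(|t|,|t-T|,|t+T|)$. Call $W$ \emph{admissible} if it is even and entire, has Gaussian decay in each horizontal strip (not necessarily uniformly in $T$), and satisfies
\[
W^{(j)}(t)\ll_{j,A}\langle t\rangle^{-j}(1+|t|/T)^{-A}\qquad(|\Im t|\le1)
\]
for all $j,A\ge0$. Set
\[
\mathcal M(W)=\frac1{\pi^2}\intt W(t)\Big(\cL(0)\Big(\log\frac{|T^2-t^2|}{4\pi^2}+2\gamma\Big)+\cL'(0)\Big)|t|\,dt.
\]

\begin{theorem}\label{general}
If $W$ is admissible, then $\cS(W)=\mathcal M(W)+O_{d,\epsilon}(T^{5/3+\epsilon})$.
\end{theorem}

Since $\int_0^\infty e^{-y}\log|1-y|\,dy=-\mathrm{Ei}(1)/e$, Theorem \ref{main} is the case $W(t)=e^{-t^2/T^2}$. The error term is also smaller than the size of the family for $e^{-t^2/K^2}$ with $T^{5/6+\epsilon}\le K\le T$, and for $\sum_\pm e^{-(t\pm T)^2/K^2}$ with $T^{2/3+\epsilon}\le K\le T$. The latter weights pick out the range in which the conductor of $L(s,u_j\times f)$ drops.

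Weyl bounds for $L(\frac12,f\times g)$ are due to Lau, Liu and Ye \cite{lly} and to Jutila and Motohashi \cite{jm}; see also the preprint \cite{wang}. We do not quote them, because in \cite{bk} the form $g$ has nebentypus and we would also need sharp uniformity in its spectral parameter. Instead we bound certain shifted convolution sums directly, in Proposition \ref{weyl}. The strategy of averaging over a short spectral window goes back to Jutila \cite{jut} and Sarnak \cite{sar}. The closest earlier result is that of Blomer, Jana and Nelson \cite{bjn}, who treat similar sums with cuspidal coefficients and essentially bounded shifts. We need shifts as large as $T^{2/3}$.

\section{Sketch}

Let $\rho=1*\chi$. We write $L(\frac12,u_j\times f)$ as a sum over $r\le T^{2+\epsilon}$ and evaluate the resulting twisted moment of $L(\frac12,u_j)L(\frac12,u_j\times\chi)$ exactly. This gives the main term, minus a positive Eisenstein integral, plus an off-diagonal term which looks like
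\[
\sum_{\ell\ne0}\frac{\rho(\ell)}\ell\sum_{r\le T^2}\lambda_f(r)\rho(r+\ell)+T^{1/2}\sum_{r\ell\le T^2}\frac{\lambda_f(r)\rho(\ell)\rho(r+\ell)}{r^{1/4}\ell^{3/4}}e^{\pm2iT\sqrt{\ell/r}}.
\]
The second sum is caused by the drop of the conductor at $t_j=T$.

On average over $f$, a large sieve with a controlled logarithm bounds the off-diagonal by $T(\log T)^{5/2}$. The Eisenstein integral is typically $T(\log T)^{3+o(1)}$, so it dominates. This is Theorem \ref{typical}.

For an individual $f$ we first discard the $t_j$ within $T^{2/3}$ of $0$ or $T$, which restricts $\ell$ to $|\ell|\le rT^{-4/3}$. We then bound each sum over $r\asymp R$ by $T^{2/3}R^{1/2}$, by estimating its mean square over a spectral window of length $T^{1/3}$. The Kuznetsov and Voronoi formulae reduce this to sums of $\rho(m)\rho(m+k)$ against an oscillating weight, which we treat on average over $k$ by the spectral large sieve.

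\section{Preliminaries}

\subsection*{Convention}
The value of $\epsilon>0$ is arbitrarily small and may change between occurrences. Implied constants may depend on $\epsilon$, $d$ and the orders of derivatives. \emph{Negligible} means $O(T^{-A})$ for every $A$.

A function supported on a box $y_i\asymp Y_i$ is \emph{flat} if all its derivatives in the variables $\log y_i$ are $O(T^\epsilon)$. The letter $F$ denotes a flat function, not always the same one. By Mellin inversion we may \emph{separate variables} in $F$, replacing it by $\prod y_i^{i\tau_i}$ with $|\tau_i|\le T^\epsilon$ at the cost of a factor $T^\epsilon$.

We assume $X\le T\le2X$. We write $\E g=X^{-2}\sum_f\omega_fg(f)$, where $f$ runs over the even forms in this range.

\subsection{$L$-functions}
Let $\lambda_j(n)$ be the Hecke eigenvalues of $u_j$, and let $\lambda(n,t)=\sum_{ab=n}(a/b)^{it}$. We use the known bounds \cite{ks,iwa,hl,luo2}
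\begin{equation}\label{basic}
\lambda_j(n)\ll n^{\frac7{64}+\epsilon},\quad\sum_{n\le x}\lambda_j(n)^2\ll xt_j^\epsilon,\quad t_j^{-\epsilon}\ll\omega_j\ll t_j^\epsilon,\quad\sum_{t_j\le X}\omega_j^{-1}\ll X^2.
\end{equation}
In particular $\cL(0),\cL'(0)\ll T^\epsilon$. By the last bound and Cauchy--Schwarz, a set of $f$ whose indicator function has mean $o(1)$ under $\E$ has $o(X^2)$ elements. A property holds for \emph{almost all} $f$ if it holds outside such a set.

Put $\rho(\pm n)=\sum_{a|n}\chi(a)\ge0$ and $\zeta_\chi(s)=\zeta(s)L(s,\chi)$. Then $\sum_{n\le x}\rho(n)\ll x$ and $\sum_{n\le x}\rho(n)^2\ll x\log2x$. Also
\begin{equation}\label{product}
L(s,u_j)L(s,u_j\times\chi)=L(2s,\chi)\sum_{n\ge1}\frac{\rho(n)\lambda_j(n)}{n^s}.
\end{equation}
With $\lambda(n,t)$ in place of $\lambda_j(n)$, the left side becomes $\zeta_\chi(s+it)\zeta_\chi(s-it)$.

\subsection{Approximate functional equations}
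Let $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\cG(s,\tau)=\prod_\pm\Gamma_{\mathbb R}(\frac12+s\pm i\tau)/\Gamma_{\mathbb R}(\frac12\pm i\tau)$. For $\sigma>0$ put
\[
V(r,t)=\frac1{2\pi i}\int_{(\sigma)}\zeta(1+2s)\cG(s,t-T)\cG(s,t+T)r^{-s}(1-4s^2)e^{s^2}\frac{ds}s.
\]
This is even in $t$, and taking $\sigma$ large shows that it is entire. By \cite[Theorem 5.3]{ik}, for even $u_j$ and real $t$,
\begin{equation}\label{afe}
\begin{split}
L(\half,u_j\times f)&=2\sum_{r\ge1}\frac{\lambda_j(r)\lambda_f(r)}{\sqrt r}V(r,t_j),\\
|L(\half+it,f)|^2&=2\sum_{r\ge1}\frac{\lambda(r,t)\lambda_f(r)}{\sqrt r}V(r,t).
\end{split}
\end{equation}
The factor $1-4s^2$ removes the polar terms when $u_j=f$.

Let $\Re s=\sigma\ge\frac13$ and $|\Im\tau|\le\frac45$, so that $s$ lies to the right of the poles of $\cG$. Stirling's formula and Cauchy's estimate give $\partial_\tau^j\cG(s,\tau)\ll e^{O(|s|)}(1+|\tau|)^{\sigma-j}$. (Use a disc of radius $|\tau|/10$ if $|\tau|>10|s|+10$, and of radius $1/100$ otherwise.) Hence, with $Q(t)=(1+|t-T|)(1+|t+T|)$,
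\begin{equation}\label{Vbound}
(r\partial_r)^i\partial_t^jV(r,t)\ll(Q(t)/r)^\sigma\langle t\rangle^{-j}\qquad(\sigma\ge\tfrac13,\ |\Im t|\le\tfrac45).
\end{equation}
Differentiating with respect to $T$ gains a factor $(T+|t|)/Q(t)$. Using this with both $\sigma$ and $\sigma+1$, we see that $(1+r/T)\partial_TV$ satisfies \eqref{Vbound} up to a factor $1+|t|/T$.

\subsection{Kuznetsov trace formula}
We write $\int_{(q)}\cdots d\phi$ for the sum over an orthonormal basis of Maass cusp forms for $\Gamma_0(q)$ together with the integrals over the Eisenstein series. Let $t_\phi$ be the spectral parameter, and let $a_\phi(n)$ be the $n$-th Fourier coefficient at $\infty$ divided by $(2\cosh\pi t_\phi)^{1/2}$. For $q=1$ we have $a_{u_j}(n)=\omega_j^{1/2}\lambda_j(n)$, and the continuous spectrum has coefficients $\lambda(n,t)$ and measure $|\zeta(1+2it)|^{-2}dt/2\pi$. Put $d^*t=t\tanh(\pi t)dt$.

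Let $h$ be even and entire, with Gaussian decay in horizontal strips. Then \cite{di,mot}, for $m,n\ge1$,
\begin{equation}\label{kuz}
\int_{(q)}\overline{a_\phi(m)}a_\phi(\pm n)h(t_\phi)d\phi=\delta_{m,\pm n}\intt h(t)\frac{d^*t}{2\pi^2}+\sum_{q|c}\frac{S(m,\pm n;c)}ch^\pm\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{equation}
where
\[
h^+(v)=\frac i\pi\intt\frac{J_{2it}(v)}{\cosh\pi t}h(t)t\,dt,\qquad h^-(v)=\frac2{\pi^2}\intt\sinh(\pi t)K_{2it}(v)h(t)t\,dt.
\]

We also use the formula in the opposite direction \cite[Theorem 1]{di}. Put $\nu_c=d/(c,d)$. For $\nu\in\{1,d\}$ and $\Phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{kuzback}
\sum_{c:\,\nu_c=\nu}\frac{S(k,-\bar\nu n;c)}{c\sqrt\nu}\Phi\Big(\frac{4\pi\sqrt{kn}}{c\sqrt\nu}\Big)=\int_{(d)}\overline{a_\phi(k)}a_{\phi,\nu}(-n)\check\Phi(t_\phi)d\phi.
\end{equation}
Here $\check\Phi(t)=4\cosh(\pi t)\int_0^\infty K_{2it}(v)\Phi(v)dv/v$, and $a_{\phi,\nu}$ is the normalized coefficient at the cusp $\infty$ if $\nu=1$ and at the cusp $0$ if $\nu=d$.

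\subsection{Spectral large sieve}
Let $b=(b_n)_{n\le N}$ be any sequence and $K\ge2$. By \cite[Theorem 2]{di} and \cite[Theorem 7.24]{ik},
\begin{align}
\label{long1}\int_{(d),\,|t_\phi|\le K}\Big|\sum b_na_{\phi,\nu}(\pm n)\Big|^2d\phi&\ll(K^2+N^{1+\epsilon})\|b\|^2,\\
\label{long2}\sum_{t_j\le K}\omega_j\Big|\sum b_n\lambda_j(n)\Big|^2&\ll(K^2+N\log N)\|b\|^2.
\end{align}
For short intervals in level one see Jutila \cite{jut2}. Since we need level $d$, and also an explicit logarithm, we give a proof.

\begin{lemma}\label{sieve}
For $1\le\Delta\le K$,
\begin{align*}
\int_{(d),\,||t_\phi|-K|\le\Delta}\Big|\sum b_na_\phi(n)\Big|^2d\phi&\ll(K\Delta+N)(KN)^\epsilon\|b\|^2,\\
\sum_{|t_j-K|\le\Delta}\omega_j\Big|\sum b_n\lambda_j(n)\Big|^2&\ll(K\Delta+N)\log(KN)\|b\|^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\fl=\log KN$ and $D=\Delta+A\sqrt\fl(1+N/K)$, where $A$ is a large constant. If $D>K/(A\sqrt\fl)$, then $K^2\ll\fl(K\Delta+N)$, and \eqref{long1}, \eqref{long2} suffice.

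Otherwise $N\le K^2$. Apply \eqref{kuz} with $h(t)=\sum_\pm e^{-(t\pm K)^2/D^2}$. This is positive on $\mathbb R$ and $O(K^{-100})$ at the exceptional parameters. The diagonal is $\ll KD\|b\|^2$, which is acceptable. For the off-diagonal we use the Mehler--Sonine formula
\[
h^+(v)=\frac1{\pi^2}\intt\cos(v\cosh u)\intt h(t)e^{2itu}d^*t\,du.
\]
Replacing $\tanh\pi t$ by $\pm1$ in the two Gaussians costs $O(K^{-100})$. What remains is a constant multiple of the real part of
\[
D\intt\cos(v\cosh u)(K+iD^2u)e^{2iKu-D^2u^2}du.
\]
Let $\theta=20\sqrt\fl/D$, and replace $[-2\theta,2\theta]$ by the other three sides of the rectangle of height $\theta$ above it. For $v\le4\pi N$ we have $v\sinh2\theta\le K$ and $2D^2\theta\le K$. So on the new contour
\[
|\cos(v\cosh u)e^{2iKu-D^2u^2}|\le e^{-K\Im u/2-D^2(\Re u)^2}\le e^{-D^2\theta^2}.
\]
Hence $h^+(v)\ll K^{-100}$. Moving the $t$-integral to $\Im t=-\frac38$ gives $h^+(v)\ll K^2v^{3/4}$ for $v\le1$. Together these give $h^+(v)\ll K^{-9}v^{2/3}$, and by Weil's bound the off-diagonal is $O(\|b\|^2)$.
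\end{proof}

\begin{lemma}\label{moments}
Let $\psi\in\{1,\chi\}$, $\Re s\in\{\frac12,\frac12+\frac1{\log X}\}$ and $|\Im s|\le X^{1+\epsilon}$. Then
\[
\E|L(s,f\times\psi)|^2\ll(\log X)^{1+\epsilon},\qquad\E|L(s,f\times\psi)|^4\ll X^\epsilon.
\]
\end{lemma}

\begin{proof}
Truncate the two sums in the approximate functional equation at $X^{1+\epsilon}$. Writing their weights as Mellin integrals over the line of real part $2/\log X$ removes the dependence on $T$, at the cost of a factor $\log\log X$. Now apply \eqref{long2}. For the fourth moment, first square the sums using the Hecke relations.
\end{proof}

\subsection{Subconvexity}
The following is the main input for Theorem \ref{general}. It is proved in Section \ref{weylsec}.

\begin{proposition}\label{weyl}
Let $\nu\in\{1,d\}$ and $1\le R\le T^{2+\epsilon}$, and let $\ell$ be an integer with $|\ell|\le RT^{-4/3+\epsilon}$. Suppose that either $\beta=0$, or $\beta=\pm T\sqrt\ell/\pi$ and $0<\ell R\le T^{2+\epsilon}$. If $F$ is flat and supported on $r\asymp R$, then
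\[
\sum_{|t_j-T|\le T^{1/3}}\Big|\sum_r\lambda_j(r)\rho(\nu r+\ell)e\Big(\frac\beta{\sqrt{\nu r}}\Big)F(r)\Big|^2\ll T^{4/3+\epsilon}R.
\]
Here $T$ may be any large real number.
\end{proposition}

Take $\ell=\beta=0$ and use the approximate functional equation for \eqref{product}. For $\Re s\in\{\frac12,\frac12+\frac1{\log X}\}$ and $|\Im s|\le T^\epsilon$ we obtain
\begin{equation}\label{short}
\sum_{|t_j-T|\le T^{1/3}}|L(s,u_j)L(s,u_j\times\chi)|^2\ll T^{4/3+\epsilon}.
\end{equation}
For bounds of this kind at the central point, see \cite{jut,hk}.

\subsection{Voronoi summation formula}
Put $\chi_c(a)=\chi(a)$ if $d|c$, and $\chi_c(a)=\chi(c)$ otherwise. Let $B(y)=-2\pi Y_0(4\pi\sqrt y)$ and $B(-y)=4K_0(4\pi\sqrt y)$ for $y>0$. We interpret $\rho(0)B(0)$ as $\sqrt dL(1,\chi)$. For $(a,c)=1$ and $\nu=\nu_c$ we have \cite[\S4.5]{ik}
\begin{equation}\label{vor}
\sum_{n\ge1}\rho(n)e\Big(\frac{an}c\Big)g(n)=\frac{\chi_c(a)}{c\sqrt\nu}\sum_{\ell\in\mathbb Z}\rho(\ell)e\Big(-\frac{\overline{a\nu}\ell}c\Big)\int_0^\infty g(y)B\Big(\frac{\ell y}{c^2\nu}\Big)dy.
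\end{equation}
The usual proof by Mellin inversion applies whenever $g(y)$ is $y^\alpha$ times a Schwartz function, with $\Re\alpha>0$. The Mellin transforms of $B(y)$ and $B(-y)$ are
\begin{equation}\label{Bmellin}
\tilde B_+(s)=2(2\pi)^{-2s}\Gamma(s)^2\cos\pi s,\qquad\tilde B_-(s)=2(2\pi)^{-2s}\Gamma(s)^2.
\end{equation}

Let $G_c(m)=\sum^*_{a\bmod c}\chi_c(a)e(am/c)$, an even function of $m$. The standard evaluations of Ramanujan and Gauss sums give, for $m\ge1$ and $\Re z>1$,
\begin{equation}\label{gauss}
\begin{split}
L(z,\chi)\sum_{d\nmid c}\frac{G_c(m)}{c^z}&=\sum_{b|m}\chi(b)b^{1-z},\\
L(z,\chi)\sum_{d|c}\frac{G_c(m)}{c^z}&=d^{\frac12-z}\sum_{b|m}\chi(m/b)b^{1-z}.
\end{split}
\end{equation}
For $m=0$ and $\Re z>2$ the left sides are $L(z-1,\chi)$ and $0$.

We also need an expansion of $\rho$ of the type used by Young \cite{you}. The function $\omega(y)=\frac1{2\pi i}\int_{(1)}y^{-s}e^{s^2}ds/s$ satisfies $\omega(y)+\omega(1/y)=1$. Insert this with $y=a/\sqrt{dm}$ into $\rho(m)=\sum_{ab=m}\chi(a)$ and use \eqref{gauss}. The result is
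\begin{equation}\label{expand}
\rho(m)=\sum_{c\ge1}\sqrt{\frac d{\nu_c}}\,\frac{G_c(m)}c\,\Omega\Big(\frac c{\sqrt{dm}}\Big),\qquad\Omega(y)=\frac1{2\pi i}\int_{(1)}L(1+s,\chi)y^{-s}e^{s^2}\frac{ds}s,
\end{equation}
and $y^j\Omega^{(j)}(y)\ll(1+y)^{-A}$.

\subsection{Averages of Bessel functions}
In this subsection $h$ is as in \eqref{kuz} and $h(\pm i/2)=0$. For real $x\ne0$ put
\[
\Psi(x)=\frac1{2\pi}\int_0^\infty h^-(v)B\Big(\frac{xv^2}{16\pi^2}\Big)dv.
\]

\begin{lemma}\label{abel}
The function $h^-$ extends to an odd Schwartz function with $h^-(v)\ll_h|v|^3$. Moreover $\int_0^\infty h^-(v)dv=\frac1\pi\intt h(t)d^*t$, and
\begin{equation}\label{psi}
\Psi(x)=\frac2{\pi^2}\intt h(t)\int_{\substack{u>0\\ \sinh^2u>x}}\frac{\cos2tu}{\sqrt{\sinh^2u-x}}\,du\,d^*t.
\end{equation}
\end{lemma}

\begin{proof}
By \cite[6.671]{gr},
\begin{align*}
\int_0^\infty h^-(v)\sin(v\sinh u)dv&=\frac1{\pi\cosh u}\intt th(t)\sin(2tu)dt,\\
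\int_0^\infty h^-(v)\cos(v\sinh u)dv&=\frac1{\pi\cosh u}\intt h(t)\cos(2tu)d^*t.
\end{align*}
The first right side is an odd Schwartz function of $\sinh u$, as one sees by shifting the contour. So $h^-$ is odd and Schwartz. By Fourier inversion $(h^-)'(0)$ is a multiple of $h(i/2)=0$. The second identity at $u=0$ evaluates $\int h^-$. Finally, for both signs of $x$,
\[
B\Big(\frac{xv^2}{16\pi^2}\Big)=4\int_{\xi>0,\ \xi^2>x}\frac{\cos v\xi}{\sqrt{\xi^2-x}}\,d\xi.
\]
The partial integrals are $O_x(1+1/v)$, so we may interchange the integrations. The second identity then gives \eqref{psi}.
\end{proof}

\begin{lemma}\label{psilem}
Suppose that $h$ depends on a parameter $r\gg1$, and that for $|\Im t|\le\frac45$ and all $\sigma\ge\frac13$ and $A\ge0$,
\begin{equation}\label{H}
(r\partial_r)^i\partial_t^jh(t)\ll(Q(t)/r)^\sigma\langle t\rangle^{-j}(1+|t|/T)^{-A}.
\end{equation}
Then $\Psi(x)=\Psi_0(x)+\sum_\pm e^{\pm2iT\arcsinh\sqrt x}\,\Psi_\pm(x)$, where $\Psi_\pm(x)=0$ for $x<0$, and for every $\sigma\ge\frac13$,
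\begin{align*}
\Psi_0(x)&\ll(T^2/r)^\sigma|x|^{-1}(1+|x|)^{-3/10},\\
\Psi_\pm(x)&\ll T^{1/2}x^{-3/4}\big(T/(r\sqrt x)\big)^\sigma&&(0<x\le1),\\
\Psi_\pm(x)&\ll T^{1/2}x^{-13/10}(T/r)^\sigma&&(x>1).
\end{align*}
For $|x|\le1$ the same bounds hold after applying $(x\partial_x)^i(r\partial_r)^j$. If \eqref{H} holds with an extra factor $\min(1,\langle t\rangle/\Delta)^M$, where $1\le\Delta\le T$, then the conclusions hold with an extra factor $(1+\Delta\min(1,|x|^{1/2}))^{-M}$.
\end{lemma}

\begin{proof}
Let $x=\sinh^2u_0>0$. As $h$ is even, we may replace $\cos2tu$ by $e^{2itu}$ in \eqref{psi}. The inner integral is then $e^{2itu_0}k(u_0,t)$, where
\[
k(u_0,t)=\int_0^\infty\frac{e^{2itv}\,dv}{\sqrt{\sinh v\,\sinh(2u_0+v)}}.
\]
Move the $t$-integral to $\Im t=\frac45$. The pole of $\tanh\pi t$ at $i/2$ is cancelled by $h$. Rotating the $v$-contour to $\arg v=\pm\pi/4$, according to the sign of $\Re t$, gives
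\[
(t\partial_t)^jk(u_0,t)\ll(|t|\sinh2u_0)^{-1/2}.
\]
For $u_0\le1$ the same holds after applying powers of $u_0\partial_{u_0}$.

Partition the $t$-line smoothly into dyadic pieces on which $\langle t\rangle\asymp A$. Assign the pieces within $T/2$ of $\pm T$ to $\Psi_\pm$, and the others to $\Psi_0$. Integrating by parts $j$ times, we find that a piece contributes at most
\[
\frac{e^{-8u_0/5}}{(\sinh2u_0)^{1/2}(1+Au_0)^j}\times\begin{cases}A^{3/2}(T^2/r)^\sigma&\text{to }\Psi_0,\\ T^{1/2}A(TA/r)^\sigma&\text{to }\Psi_\pm.\end{cases}
\]
Summing over $A$ gives the stated bounds. Each application of $x\partial_x$ costs a factor $1+Au_0$, which is absorbed by increasing $j$.

For $-2\le x<0$, the inner integral in \eqref{psi} is $\frac12\intt e^{2itu}(\sinh^2u-x)^{-1/2}du$. Integrate by parts once and move to $\Im u=\pm\sqrt{|x|}/10$, where $|\sinh^2u-x|\gg\sinh^2\Re u+|x|$. This bounds the integral, and its images under $(x\partial_x)^i$, by $e^{-|t|\sqrt{|x|}/5}/(|t|\sqrt{|x|})$. Integration over $t$ gives the claim.

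For $x<-2$, write $|x|=\cosh^2u_1$. Two classical representations of the function $P_{-1/2+it}(\cosh2u_1)$ \cite[\S7.4]{leb} give
\[
\int_0^\infty\frac{\cos2tu\,du}{\sqrt{\sinh^2u+|x|}}=\frac1{\sinh\pi t}\int_{u_1}^\infty\frac{\sin2tu\,du}{\sqrt{\sinh^2u-\sinh^2u_1}}.
\]
Therefore
\[
\Psi(x)=\frac2{\pi^2i}\intt\frac{th(t)}{\cosh\pi t}e^{2itu_1}k(u_1,t)dt.
\]
Move to $\Im t=\frac45$ and estimate absolutely.

In each case the integrand decays rapidly in $\langle t\rangle\min(1,|x|^{1/2})$. This gives the last assertion.
\end{proof}

\subsection{Test functions}
Given an admissible $W$, put $\Delta=T^{2/3}$ and
\[
W_0(t)=W(t)(1-e^{-t^2-1/4}),\qquad W_1(t)=W_0(t)\prod_{\kappa\in\{0,\pm1\}}\big(1-e^{-(t-\kappa T)^2/\Delta^2}\big)^M,
\]
where $M$ is a large fixed integer. Both are admissible and vanish at $\pm i/2$. By \eqref{Vbound}, the functions $W_i(t)V(r,t)$ satisfy \eqref{H}, and for $i=1$ they do so with the extra factor $\min(1,\langle t\rangle/\Delta)^M$.

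We use $W_1$ for Theorem \ref{general}. The difference $W-W_1$ is negligible unless $\langle t\rangle\le\Delta T^\epsilon$. In that range \eqref{afe}, Lemma \ref{sieve}, \eqref{long2} and \eqref{short} give the following bounds, up to factors $T^\epsilon$:
\[
\begin{array}{c|c|c}
&\sum|L(\frac12,u_j)L(\frac12,u_j\times\chi)|^2&\sum|L(\frac12,u_j\times f)|^2\\\hline
t_j\le\Delta T^\epsilon&\Delta^2&T^2\\
|t_j-T|\le\Delta T^\epsilon&T\Delta&T\Delta
\end{array}
\]
Here only even $u_j$ matter, since $L(\frac12,u_j)=0$ for odd $u_j$. By Cauchy--Schwarz, and trivially for $\mathcal M$,
\begin{equation}\label{remove1}
\cS(W-W_1),\ \mathcal M(W-W_1)\ll T^{5/3+\epsilon}.
\end{equation}

We use $W_0$, with $W(t)=e^{-t^2/T^2}$, for Theorem \ref{typical}. Only $t_j\le X^\epsilon$ contribute to $\cS(W-W_0)$. Applying \eqref{afe} and \eqref{long2} to the sum over $f$ gives
\begin{equation}\label{remove0}
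\E|\cS(W-W_0)|^2\ll X^\epsilon,\qquad\mathcal M(W-W_0)\ll T^\epsilon.
\end{equation}

\section{Applying the trace formula}

The following identity is an analogue of the formula of Kuznetsov and Motohashi for the twisted second moment of $L(\frac12,u_j)$; see \cite[\S3.3]{mot}.

\begin{lemma}\label{twisted}
For $h$ as in Lemma \ref{abel} and $r\ge1$,
\begin{multline*}
\sum_j\omega_jh(t_j)\lambda_j(r)L(\half,u_j)L(\half,u_j\times\chi)+\intt h(t)\lambda(r,t)\frac{|\zeta_\chi(\frac12+it)|^2}{|\zeta(1+2it)|^2}\frac{dt}{2\pi}\\
=\frac{L(1,\chi)\rho(r)}{\pi^2\sqrt r}\intt h(t)d^*t+\frac1{\sqrt{dr}}\sum_{\nu|d}\ \sum_{\ell\ne0,-\nu r}\rho(\ell)\rho(\nu r+\ell)\Psi\Big(\frac\ell{\nu r}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Since $L(\frac12,u_j)=0$ for odd $u_j$, we may insert the parity of $u_j$ into the sum. Having done so, replace $\frac12$ by $w$, where $\frac54<\Re w<\frac32$. By \eqref{product} and the opposite sign case of \eqref{kuz}, the left side becomes
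\[
L(2w,\chi)\sum_{c\ge1}\frac1c\sum_{n\ge1}\frac{\rho(n)}{n^w}S(r,-n;c)h^-\Big(\frac{4\pi\sqrt{nr}}c\Big).
\]
This converges absolutely, by Lemma \ref{abel} and Weil's bound. Open the Kloosterman sum and apply \eqref{vor} in $n$. We obtain
\[
r^{w-1}\sum_{\nu|d}\nu^{-1/2}\sum_{\ell\in\mathbb Z}\rho(\ell)\int_0^\infty y^{-w}h^-(4\pi\sqrt y)B\Big(\frac{\ell y}{\nu r}\Big)dy\cdot L(2w,\chi)\sum_{c:\,\nu_c=\nu}\frac{G_c(\nu r+\ell)}{c^{2w}}.
\]
By \eqref{Bmellin} and Lemma \ref{abel}, the integral is $\ll_{h,r}|\ell|^{\Re w-5/2+\epsilon}$ for $\ell\ne0$. So \eqref{gauss} continues this expression analytically to $w=\frac12$. There the term $\ell=-\nu r$ vanishes, because $L(0,\chi)=0$. The terms $\ell=0$ give the first term on the right of the lemma, since $\rho(dr)=\rho(r)$. The remaining terms give the second.

On the spectral side the cuspidal sum is entire in $w$. When the Eisenstein integral is continued across $\Re w=1$, it acquires residues at $t=\pm i(1-w)$. These are multiples of
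\[
h(i(1-w))\lambda(r,i(1-w))L(2w-1,\chi)/\zeta(3-2w),
\]
and so they vanish at $w=\frac12$.
\end{proof}

Let $i\in\{0,1\}$. Apply Lemma \ref{twisted} with $h(t)=W_i(t)V(r,t)$, and write $\Psi(x;r)$ for the corresponding transform. Multiply by $2\lambda_f(r)/\sqrt r$ and sum over $r$. By \eqref{afe},
\begin{equation}\label{identity}
\cS(W_i)=\cD(W_i)-\cE(W_i)+\cO(W_i),
\end{equation}
where
\begin{align*}
\cD(W_i)&=\frac{2L(1,\chi)}{\pi^2}\sum_{r\ge1}\frac{\lambda_f(r)\rho(r)}r\intt W_i(t)V(r,t)d^*t,\\
\cE(W_i)&=\intt W_i(t)\frac{|\zeta_\chi(\frac12+it)L(\frac12+it,f)|^2}{|\zeta(1+2it)|^2}\frac{dt}{2\pi},\\
\cO(W_i)&=\frac2{\sqrt d}\sum_{\nu|d}\sum_{r\ge1}\frac{\lambda_f(r)}r\sum_{\ell\ne0,-\nu r}\rho(\ell)\rho(\nu r+\ell)\Psi\Big(\frac\ell{\nu r};r\Big).
\end{align*}

\section{The Eisenstein series}

As in \cite{bk}, we use the bounds $\zeta_\chi(\frac12+it)\ll(1+|t|)^{1/3+\epsilon}$ and $1/\zeta(1+2it)\ll\log(2+|t|)$. Also $\int_{|t|\le T^{1+\epsilon}}|L(\frac12+it,f)|^2dt\ll T^{1+\epsilon}$, by the mean value theorem for Dirichlet polynomials. Hence
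\begin{equation}\label{eis1}
\cE(W_1)\ll T^{5/3+\epsilon}.
\end{equation}

\begin{lemma}\label{eis}
Let $W(t)=e^{-t^2/T^2}$. Then $\E\,\cE(W_0)^2\ll X^{2+\epsilon}$, and for almost all $f$,
\[
X(\log X)^{3-\epsilon}\le\cE(W_0)\le X(\log X)^{3+\epsilon}.
\]
\end{lemma}

\begin{proof}
We have $\int_0^Y|\zeta_\chi(\frac12+it)|^2dt\ll Y\log^2Y$ for $Y\ge2$ by \cite{mot70}. With Lemma \ref{moments} and Minkowski's inequality this gives the mean square bound.

\emph{Upper bound.} Let $X^{1/100}\le|t|\le X^2$. By Littlewood's argument (see \cite[Lemma 1]{gs}), we have $1/\zeta(1+2it)\ll\log\log X$ unless $\zeta$ has a zero with real part exceeding $0.99$ and ordinate within $(\log X)^{1000}$ of $2t$. By Ingham's density theorem, the excluded $t$ with $|t|\le X^2$ have measure $O(X^{1/10})$. On this set we use the pointwise bounds above. Thus
\[
\intt e^{-t^2/4X^2}\frac{|\zeta_\chi(\frac12+it)|^2}{|\zeta(1+2it)|^2}dt\ll X(\log X)^{2+\epsilon}.
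\]
Lemma \ref{moments} now gives $\E\,\cE(W_0)\ll X(\log X)^{3+\epsilon}$, and Markov's inequality applies.

\emph{Lower bound.} We follow the classical method of Ramachandra \cite{ram}. Let
\[
A(s)=\frac{\zeta_\chi(s)L(s,f)}{\zeta(2s)}=\sum_{n\ge1}\frac{a(n)}{n^s},\qquad A_0(s)=\sum_{n\le\sqrt X}\frac{a(n)}{n^s},\qquad S=\sum_{n\le\sqrt X}\frac{a(n)^2}n.
\]
The $a(n)$ are real and multiplicative, with $a(n)\ll n^{1/8}$, and $S\ge1$. In $\Re s\ge\frac12$ the only pole of $A$ is at $s=1$. Shifting past it and integrating term by term, we get
\[
\intt W(t)A(\half+it)A_0(\half-it)dt=\sqrt\pi\,TS+O(T^{3/4}).
\]
The same formula holds with $A_0$ in place of $A$. Since $W_0\gg W$ on $\mathbb R$, Cauchy--Schwarz gives $\cE(W_0)\gg TS$.

Define $y$ by $\log y=\log X/\log\log X$. Restrict $S$ to squarefree $n$ whose prime factors are at most $y$. Bounding the indicator function of $n>\sqrt X$ by $2\log n/\log X$, we find
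\[
S\ge\Big(1-\frac2{\log X}\sum_{p\le y}\frac{a(p)^2\log p}p\Big)\prod_{p\le y}\Big(1+\frac{a(p)^2}p\Big).
\]
By \eqref{long2} we have $\E\,a(p)^2\ll1$, so the first factor is at least $\frac12$ for almost all $f$. By \eqref{basic} we have $\sum_pa(p)^4/p^2\ll1$, so the product is $\gg\exp(\sum_{p\le y}a(p)^2/p)$. For $p\ne d$,
\[
a(p)^2=3+2\chi(p)+2(1+\chi(p))\lambda_f(p)+\lambda_f(p^2).
\]
By \eqref{long2}, the contribution of the last two terms to $\sum_{p\le y}a(p)^2/p$ has bounded mean square. Hence $S\ge(\log X)^{3-\epsilon}$ for almost all $f$.
\end{proof}

\section{The diagonal}

By \eqref{product},
\[
\cD(W_i)=\frac2{\pi^2}\intt W_i(t)\frac1{2\pi i}\int_{(1)}\zeta(1+2s)\cL(s)\cG(s,t-T)\cG(s,t+T)(1-4s^2)e^{s^2}\frac{ds}s\,d^*t.
\]
Let $\theta=1/\log X$ and move to $\Re s=-\frac12+\theta$. On this line, for real $\tau$,
\[
\cG(s,\tau)\ll e^{O(|s|)}\big((1+|\tau|)^{-1/2+\theta}+\theta^{-2}(1+|\tau|)^{-2}\big).
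\]
So the $t$-integral is $\ll Te^{O(|s|)}$, and the shifted contour contributes $O(T\Lambda_f)$, where
\[
\Lambda_f=1+\intt|L(\half+\theta+iy,f)L(\half+\theta+iy,f\times\chi)|e^{-y^2/2}dy.
\]
Cauchy's formula also gives $\cL(0),\cL'(0)\ll\Lambda_f$. The residue at the double pole $s=0$ is
\[
\half\cL'(0)+\half\cL(0)\big(2\gamma+\partial_s\cG(0,t-T)+\partial_s\cG(0,t+T)\big).
\]
By Stirling's formula, $\partial_s\cG(0,\tau)-\log(|\tau|/2\pi)$ is $O(\tau^{-2})$ for $|\tau|\ge1$, and it is integrable near $0$. Replacing $d^*t$ by $|t|dt$ as well, we obtain
\begin{equation}\label{diag}
\cD(W_i)=\mathcal M(W_i)+O(T\Lambda_f).
\end{equation}
By \eqref{short} and Lemma \ref{moments},
\begin{equation}\label{Lambda}
\Lambda_f\ll T^{2/3+\epsilon},\qquad\E\Lambda_f\ll(\log X)^{1+\epsilon},\qquad\E\Lambda_f^2\ll X^\epsilon.
\end{equation}

\section{The off-diagonal: on average}

Let $W(t)=e^{-t^2/T^2}$. We prove that
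\begin{equation}\label{offavg}
\E|\cO(W_0)|^2\ll X^2(\log X)^5.
\end{equation}
Write $\cO(W_0)=\sum_r\lambda_f(r)b(r,T)$, and regard $T\in[X,2X]$ as a continuous variable in $b$. Let $\|\cdot\|_R$ be the $\ell^2$-norm over $R\le r<2R$, where $R$ and $L$ run over powers of $2$. We have
\[
\Big\|\sum_{\substack{L\le|\ell|<2L\\ \ell\ne-\nu r}}\rho(\ell)\rho(\nu r+\ell)\Big\|_R\ll L\sqrt R\log(2RL),
\]
by Minkowski's inequality if $L\le R$ and by Cauchy--Schwarz in $\ell$ if $L>R$. Lemma \ref{psilem} therefore bounds $\|b\|_R$ by a constant times
\begin{equation}\label{bnorm}
X\Big(\frac R{X^2}\Big)^{\frac12-\sigma}\log^2(2R)+X\sum_{L\le R}\Big(\frac{RL}{X^2}\Big)^{\frac14-\frac\sigma2}\log(2R)+X\Big(\frac RX\Big)^{\frac12-\sigma}\log(2R),
\end{equation}
where $\sigma\ge\frac13$ may be chosen separately in each term. By the remark after \eqref{Vbound}, the function $(1+r/T)\partial_T(W_0V)$ also satisfies \eqref{H}. As $\Psi$ is linear in $h$, the quantity $(1+R/X)\|\partial_Tb\|_R$ is bounded by \eqref{bnorm} too.

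Divide $[X,2X]$ into intervals $I$ of length $\asymp\Delta_R=\min(X,1+R/X)$. On each one, use
\[
|g(T_0)|^2\ll\Delta_R^{-1}\int_I\big(|g(T)|^2+\Delta_R^2|g'(T)|^2\big)dT\qquad(T_0\in I)
\]
with $g(T)=\sum_{R\le r<2R}\lambda_f(r)b(r,T)$, and then apply Lemma \ref{sieve}. This gives
\[
\E\Big|\sum_{R\le r<2R}\lambda_f(r)b(r,T)\Big|^2\ll\Big(1+\frac R{X^2}\Big)\log(XR)\sup_T\big(\|b\|_R^2+\Delta_R^2\|\partial_Tb\|_R^2\big).
\]
In each term of \eqref{bnorm}, take $\sigma=\frac13$ if the ratio in parentheses is at most $1$, and $\sigma=3$ otherwise. Each term then decays geometrically as that ratio moves away from $1$. In the middle term, $O(\log2RL)$ pairs $(R,L)$ share a given product $RL$. Summing over $R$ by Minkowski's inequality gives \eqref{offavg}.

\begin{proof}[Proof of Theorem \ref{typical}]
By \eqref{identity} and \eqref{diag},
\[
T^2E(f)=-\cE(W_0)+\cO(W_0)+\cS(W-W_0)-\mathcal M(W-W_0)+O(T\Lambda_f).
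\]
By \eqref{remove0}, \eqref{Lambda} and \eqref{offavg}, all terms after the first are $O(X(\log X)^{5/2+\epsilon})$ for almost all $f$. Lemma \ref{eis} gives the first assertion. The same estimates give $\E|T^2E(f)|^2\ll X^{2+\epsilon}$, and the weights $\omega_f$ are removed by \eqref{basic}.
\end{proof}

\section{The off-diagonal: individual forms}\label{weylsec}

\subsection{Proof of Theorem \ref{general}, assuming Proposition \ref{weyl}}
In $\cO(W_1)$, restrict $r$ smoothly to $r\asymp R$. If $M$ is large enough in terms of $\epsilon$, Lemma \ref{psilem} shows that the terms with $|\ell|>RT^{-4/3+\epsilon}$ contribute $O(1)$. It also allows us to assume $R\le T^{2+\epsilon}$ and, in the terms involving $\Psi_\pm$, that $\ell R\le T^{2+\epsilon}$. With $x=\ell/\nu r$ we have $Tx^{3/2}\ll1$, so $e^{\pm2iT\arcsinh\sqrt x}$ is $e(\pm T\sqrt x/\pi)$ times a flat factor.

Apply Lemma \ref{psilem} with $\sigma=\frac13$, and Proposition \ref{weyl} with only the term $u_j=f$ retained. For given $R$ and $\ell$, the contributions of $\Psi_0$ and $\Psi_\pm$ are at most $T^\epsilon$ times
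\[
\frac1{|\ell|}\Big(\frac{T^2}R\Big)^{\frac13}T^{\frac23}R^{\frac12}\qquad\text{and}\qquad\frac{T^{1/2}}{R^{1/4}\ell^{3/4}}\Big(\frac{T^2}{R\ell}\Big)^{\frac16}T^{\frac23}R^{\frac12}
\]
respectively. Both are $\ll T^{5/3+\epsilon}/|\ell|$, so $\cO(W_1)\ll T^{5/3+\epsilon}$. Combining this with \eqref{remove1}, \eqref{identity}, \eqref{eis1}, \eqref{diag} and \eqref{Lambda} proves the theorem. \qed

\medskip
It remains to prove Proposition \ref{weyl}. Fix a small $\eta>0$, take $\epsilon$ much smaller than $\eta$, and write $A\lec B$ for $A\ll T^{O(\eta)}B$. It suffices to prove the bound $\lec T^{4/3}R$. For $R\le T^{4/3}$ this follows from Lemma \ref{sieve}, so we assume $R>T^{4/3}$.

\subsection{A shifted convolution sum}

\begin{lemma}\label{shifted}
Let $T^\eta\le Z\le T$, $K\ge1$, $KZT^\eta\le R\le T^3$, $1\le D\le ZT^{-\eta/2}$ and $T^{-1}\le\mu\le1$. Let $(w_J)$ be a family of at most $T$ smooth functions supported on $x\asymp K/R$, and put $\tilde w_J(\tau)=\int w_J(x)x^{-i\tau}dx/x$. Suppose that there are real numbers $\tau_J$ with $|\tau_J|\asymp Z$ such that:
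\begin{itemize}
\item $\tilde w_J(\tau)\ll\mu$ for all $\tau$;
\item $\tilde w_J(\tau)\ll_A(T+|\tau|)^{-A}$ for every $A$ when $|\tau-\tau_J|>D$;
\item each interval of length $D$ contains at most $\mathcal N$ of the $\tau_J$.
\end{itemize}
Then for any sequences $A_J(k)$ supported on $k\asymp K$,
\[
\sum_J\Big|\sum_kA_J(k)\sum_m\rho(m)\rho(m+k)w_J\Big(\frac km\Big)\Big|\ll T^\epsilon\mu\Big(\mathcal NRZ(K+ZD)\sum_J\|A_J\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Expand $\rho(m+k)$ by \eqref{expand}. Fix $\nu=\nu_c$, put $\fc=c\sqrt\nu$, and restrict smoothly to $\fc\asymp P$. We may assume $P\le T^\epsilon\sqrt R$. Separate the variables $\fc$, $k$ and $k/m$ in $\Omega$. This multiplies $A_J(k)$ by a unimodular factor and moves each $\tau_J$ by at most $T^\epsilon$. Now apply \eqref{vor} in $m$. The two factors $\chi_c(a)$ cancel, and the sum over $m$ becomes
\[
\sum_{c:\,\nu_c=\nu}\frac{F(\fc)}{\fc^2}\sum_{n\in\mathbb Z}\rho(n)S(k,-\bar\nu n;c)\,k\int_0^\infty w_J(1/y)B\Big(\frac{kny}{\fc^2}\Big)dy.
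\]
For $z>0$,
\[
\int_0^\infty w_J(1/y)B(\pm zy)dy=\frac1{2\pi i}\int_{(1/2)}\tilde B_\pm(s)z^{-s}\int_0^\infty w_J(1/y)y^{-s}dy\,ds.
\]
On any fixed line $\Re s=\sigma$, the last $y$-integral is $\ll\mu(R/K)^{1-\sigma}$, and it is negligible unless $|\Im s+\tau_J|\le DT^\epsilon$. In that range $\tilde B_+(s)\ll Z^{2\sigma-1}$ and $\tilde B_-(s)$ is negligible. So the terms with $n\le0$ are negligible. Moving the contour far to the left or right, past negligible residues, shows that we may assume $T^{-\epsilon}\le zR/(KZ^2)\le T^\epsilon$. We then take $\sigma=\frac12$.

After a dyadic decomposition in $n$ and another separation of variables, it suffices to bound
\begin{equation}\label{trilinear}
\frac R{PZ}\sum_J\Big|\sum_k\sum_{n\asymp N}A_J(k)b_n\sum_{c:\,\nu_c=\nu}\frac{S(k,-\bar\nu n;c)}\fc\Phi_J\Big(\frac{4\pi\sqrt{kn}}\fc\Big)\Big|.
\end{equation}
Here $b_n\ll T^\epsilon$ does not depend on $J$, and $N\le T^\epsilon P^2Z^2/R\ll T^\epsilon Z^2$. Also
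\[
\Phi_J(v)=F(v)\int_{|\tau+\tau_J|\le DT^\epsilon}\varphi_J(\tau)v^{-2i\tau}d\tau,\qquad\varphi_J\ll\mu,
\]
and $v^2\le T^\epsilon Z^2K/R\le ZT^{-\eta+\epsilon}$ on the support of $F$.

We apply \eqref{kuzback}. Suppose first that $|t|\le ZT^{-\eta/2}$, where $t$ may be exceptional. Bessel's equation $(v\partial_v)^2K_{2it}=(v^2-4t^2)K_{2it}$ gives
\[
(v\partial_v)^j\cosh(\pi t)K_{2it}(v)\ll T^{O(1)}(1+v+|t|)^j.
\]
Since $|\tau|\asymp Z$, integration by parts shows that $\check\Phi_J(t)$ is negligible. If $|t|>ZT^{-\eta/2}$, then $v^2\le|t|$, and the power series of $I_{\pm2it}$ give
\[
\cosh(\pi t)K_{2it}(v)=|t|^{-1/2}\sum_\pm v^{\pm2it}k_\pm(v,t),\qquad(v\partial_v)^jk_\pm\ll1.
\]
Hence $\check\Phi_J(t)\ll T^\epsilon\mu Z^{-1/2}$, and $\check\Phi_J(t)$ decays rapidly outside the window $||t|-|\tau_J||\le DT^\epsilon$.

Now apply Cauchy--Schwarz over $J$ and $\phi$. For the sum over $k$ use Lemma \ref{sieve} in each window. For the sum over $n$ use \eqref{long1}, noting that each $t$ lies in $O(\mathcal NT^\epsilon)$ windows. Thus \eqref{trilinear} is
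\[
\ll T^\epsilon\frac R{PZ}\cdot\frac\mu{\sqrt Z}\Big((K+ZD)\sum_J\|A_J\|^2\Big)^{1/2}\Big(\mathcal NZ^2\cdot\frac{P^2Z^2}R\Big)^{1/2},
\]
which is the stated bound.
\end{proof}

\subsection{Kuznetsov's formula}
Put $H=T^{1/3+\eta}$, $h(t)=\sum_\pm e^{-(t\pm T)^2/H^2}$ and $q=d\lceil T^{4\eta}\rceil$. We use the familiar device of enlarging the level, which removes the smallest moduli. The functions $u_j(\nu z)$ are orthogonal cusp forms for $\Gamma_0(q)$, and their squared norm is the index of this group, which is $\lec1$. Their $n$-th coefficients are proportional to $\lambda_j(n/\nu)$. Also $h$ is positive on $\mathbb R$ and negligible at the exceptional parameters. So the sum in Proposition \ref{weyl} is, up to a negligible error,
\[
\lec\int_{(q)}h(t_\phi)\Big|\sum_m\rho(m)e\Big(\frac\beta{\sqrt m}\Big)F(m)a_\phi(m-\ell)\Big|^2d\phi.
\]
We have absorbed $e(\beta/\sqrt{m-\ell}-\beta/\sqrt m)$ into $F$, since $|\beta\ell|R^{-3/2}\ll1$. Apply \eqref{kuz}. The diagonal is $\lec THR$, which is acceptable.

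For $|t|\asymp T$, Debye's expansion \cite[7.13.2]{erd} expresses $J_{2it}(v)/\cosh\pi t$, up to a negligible error, as a combination of the functions
\[
(v^2+4t^2)^{-1/4}e^{\pm i\vartheta},\qquad\vartheta=\sqrt{v^2+4t^2}-2t\arcsinh(2t/v),
\]
with coefficients having bounded derivatives in $\log v$ and $\log|t|$. Since $\partial_t\vartheta=-2\arcsinh(2t/v)$, integration by parts shows that $h^+(v)$ is negligible unless $v\ge T^{1-\epsilon}H$. The tail of the sum over $c$ is controlled by $h^+(v)\ll T^2v^{3/4}$, as in Lemma \ref{sieve}. For $v\ge T^{1-\epsilon}H$ we have $\vartheta=v-2t^2/v+O(T^4/v^3)$ with $T^4/v^3\ll1$. So on dyadic intervals,
\[
h^+(v)=\frac{TH}{\sqrt v}\sum_\pm e^{\pm i(v-2T^2/v)}F_\pm(v)
\]
with $F_\pm$ flat. The two signs are interchanged by complex conjugation and $\beta\mapsto-\beta$, so we consider only the upper one.

Restrict to $c\asymp C$, and put
\[
Z=\frac{T^2C}R,\qquad Y=T^\eta\Big(1+\frac{|\ell|}C+\frac{|\beta|}{\sqrt R}\Big).
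\]
The conditions above and the hypotheses of the proposition give
\begin{equation}\label{ranges}
\begin{gathered}
T^{4\eta}\ll C\le RT^{-\frac43-\eta+\epsilon},\qquad CT^{-\epsilon}\ll Z\ll T^{\frac23-\eta+\epsilon},\\
\frac{Z|\ell|}C\ll T^{\frac23+\epsilon},\qquad\frac{\beta^2}R\ll T^{\frac23+\epsilon},\qquad\frac{C|\beta|}{\sqrt R}\ll T^\epsilon Z.
\end{gathered}
\end{equation}
In particular $CY\lec T^{2/3}$. We expand $v=4\pi\sqrt{(m-\ell)(n-\ell)}/c$ in powers of $\ell$. The errors in the phase are $O(\ell^2/CR)$ and $O(Z|\ell|/R)$, and they give flat factors. So we must show that
\begin{equation}\label{Sigma}
\frac1{\sqrt{RC}}\sum_{q|c}\sum_{m,n}\rho(m)\rho(n)S(m-\ell,n-\ell;c)e(\Theta)F(c,m,n)\lec R,
\end{equation}
where
\[
\Theta=\frac{2\sqrt{mn}}c-\frac\ell c\Big(\sqrt{\frac mn}+\sqrt{\frac nm}\Big)-\frac{T^2c}{4\pi^2\sqrt{mn}}+\frac\beta{\sqrt m}-\frac\beta{\sqrt n}.
\]

\subsection{Voronoi summation}
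Open the Kloosterman sum and apply \eqref{vor} in $n$, noting that $\nu_c=1$. Call the dual variable $m+k$. The character sum becomes
\[
S_\chi(\ell,k+\ell;c)=\sideset{}{^*}\sum_{a\bmod c}\chi(a)e\Big(\frac{a\ell+\bar a(k+\ell)}c\Big).
\]
For $z\ge1$, the function $B(z)$ is $z^{-1/4}\sum_\pm e(\pm2\sqrt z)$ with non-oscillating coefficients. The first term of $\Theta$ has size $R/C\ge T^{4/3}$, and the other terms are $O(Z+Y)$. Integration by parts therefore leaves only the phase $e(-2\sqrt{(m+k)y}/c)$, with
\[
|k|\le T^\epsilon C(Z+Y).
\]
In this range $k^2/CR\ll1$ by \eqref{ranges}. So, up to a flat factor, we may replace $2(\sqrt{m+k}-\sqrt m)$ by $k/\sqrt m$. Substitute $\alpha=\sqrt{y/m}/c\asymp1/C$. The left side of \eqref{Sigma} becomes $\Sigma/C$, where
\[
\Sigma=\sum_{q|c}\sum_kS_\chi(\ell,k+\ell;c)\sum_m\rho(m)\rho(m+k)e\Big(\frac\beta{\sqrt m}\Big)\int e\Big(-\alpha(k+\ell)-\frac b\alpha\Big)F\frac{d\alpha}\alpha
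\]
and
\[
b=\frac{T^2}{4\pi^2m}+\frac\ell{c^2}+\frac\beta{c\sqrt m}.
\]
Here $F$ is flat in $c,m,\alpha$, and in $k$ on dyadic intervals. We must prove
\begin{equation}\label{goal}
\Sigma\lec CR.
\end{equation}
We will use the additive large sieve \cite[Theorem 7.7]{ik} in the following form. If $|x_c|\le1$ and $I$ is an interval, then
\begin{equation}\label{additive}
\sum_{k\in I}\Big|\sum_{q|c,\ c\asymp C}x_cS_\chi(\ell,k+\ell;c)\Big|^2\ll(|I|+C^2)C^2.
\end{equation}

\subsection{The case $Y\le ZT^{-\eta}$}
Here $b=\frac{T^2}{4\pi^2m}(1+O(Y/Z))$ and $|\ell|\le CY$. So the $\alpha$-integral is negligible unless $k\asymp K:=CZ$. In that range, the substitution $\alpha=(b/(k+\ell))^{1/2}e^u$ and stationary phase at $u=0$ evaluate it as $Z^{-1/2}e(-2\sqrt{(k+\ell)b})F$. The function
\[
-2\sqrt{(k+\ell)b}+\frac\beta{\sqrt m}+\frac T\pi\sqrt{\frac km}
\]
is $O(Y)$, as are all its derivatives in $\log c$, $\log k$ and $\log m$. With $\xi=\log(k/m)$, the total weight is therefore
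\[
Z^{-1/2}e(-Te^{\xi/2}/\pi)G(c,k,\xi),
\]
where the derivatives of $G$ of order $j$ in $\log c$, $\log k$ and $\xi$ are $O(T^\epsilon Y^j)$.

Take a smooth partition of unity $\sum_{J\in\mathbb Z}\varpi(Y\xi-J)=1$, and let $\varpi_1$ be a fixed bump function equal to $1$ on the support of $\varpi$. Only $O(Y)$ values of $J$ occur. By Fourier inversion,
\[
G(c,k,\xi)\varpi(Y\xi-J)=\varpi_1(Y\xi-J)\intt\hat G_J(c,k,\lambda)e(\lambda(Y\xi-J))d\lambda,
\]
where $\hat G_J$ and $Y^{-1}k\partial_k\hat G_J$ are $\ll T^\epsilon(1+|\lambda|)^{-A}$. Fix $|\lambda|\le T^\epsilon$, and set
\begin{align*}
w_J(e^\xi)&=e(-Te^{\xi/2}/\pi)\varpi_1(Y\xi-J)e(\lambda(Y\xi-J)),\\
A_J(k)&=\sum_{q|c}S_\chi(\ell,k+\ell;c)\hat G_J(c,k,\lambda).
\end{align*}
Split the range of $k$ into $O(Y)$ intervals of length $K/Y$. On each one, write $\hat G_J$ as its value at an endpoint plus the integral of $\partial_k\hat G_J$, and apply \eqref{additive}. This gives
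\[
\|A_J\|^2\ll T^\epsilon C^2(K+C^2Y).
\]

Next we check the hypotheses of Lemma \ref{shifted}. The phase $-2Te^{\xi/2}$ has first and second derivatives of size $Z$. By the second derivative test, the trivial bound, and integration by parts, we may take
\[
\tau_J=-Te^{J/2Y},\qquad\mu=\min(Z^{-1/2},Y^{-1}),\qquad D=T^\epsilon(Z/Y+Y).
\]
The $\tau_J$ have spacing $\asymp Z/Y$. So $\mathcal N\ll T^\epsilon(1+Y^2/Z)$, and hence $\mu^2\mathcal NZ\ll T^\epsilon$. Finally $KZ/R=Z^3/T^2\le T^{-\eta}$ by \eqref{ranges}. The lemma yields
\begin{align*}
|\Sigma|^2&\lec Z^{-1}R\Big(CZ+\frac{Z^2}Y+ZY\Big)\cdot YC^2(CZ+C^2Y)\\
&=C^2R\cdot C(Z+CY)(CY+Z+Y^2).
\end{align*}
Since $|\ell|/C\le Z$, the bounds \eqref{ranges} give $Y^2\lec T^{2/3}$. They also give $Z,CY\lec T^{2/3}$ and $C\lec RT^{-4/3}$. So $|\Sigma|^2\lec C^2R^2$, which is \eqref{goal}.

\subsection{The case $Y>ZT^{-\eta}$}
If $\beta\ne0$, the hypothesis $\ell R\le T^{2+\epsilon}$ gives $Y\ll T^{\eta+\epsilon}Z/C\ll ZT^{-3\eta+\epsilon}$. So in the present case $\beta=0$. By \eqref{ranges} we must then have $|\ell|/C\gg ZT^{-2\eta}$, and consequently
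\[
Z^2\lec T^{2/3},\qquad C^2\lec CZ\lec|\ell|,\qquad|k|\lec|\ell|\lec RT^{-4/3}.
\]

For $k=0$, the first and second derivative tests bound the $\alpha$-integral by $T^\epsilon(|\ell|/C)^{-1/2}\lec C^{-1/2}$. Weil's bound gives $\sum_{c\asymp C}|S_\chi(\ell,\ell;c)|\lec C^{3/2}$. So these terms contribute $\lec CR$.

Now let $|k|\asymp K\ge1$, with $k$ of fixed sign, and fix $\alpha$. If $k<0$, rename $m+k$ as $m$. This changes the phase by $O(ZK/R)=O(1)$, which gives a flat factor. Separate variables in $F$. The remaining weight on $m$ is $F(m)e(-T^2/(4\pi^2m\alpha))$. By Mellin inversion and the second derivative test, it is an integral of $m^{-i\tau}$ over $|\tau|\asymp Z$, against a measure of mass $\ll T^\epsilon Z^{1/2}$.

Write $m^{-i\tau}=|k|^{-i\tau}w(|k|/m)$, where $w(x)$ is $x^{i\tau}$ times a bump function on $x\asymp K/R$. Apply Lemma \ref{shifted} to this single function, with $\mu=\mathcal N=1$ and $D=T^\epsilon$. Together with \eqref{additive}, it bounds the square of the contribution of these $k$ by
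\[
\lec Z\cdot RZ(K+Z)\cdot C^2(K+C^2)\lec C^2R\cdot T^{2/3}\cdot T^{2/3}\cdot RT^{-4/3}=C^2R^2.
\]
This proves \eqref{goal}, and with it Proposition \ref{weyl}. \qed

\end{document}
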